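\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Ec}{\mathrm{E}_{\rm col}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tent}{t_{\rm ent}}
\newcommand{\ttrap}{t_{\rm trap}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pois}{\mathrm{Pois}}
\newcommand{\ber}{\mathrm{Ber}}
\newcommand{\tv}[1]{\|#1\|_{\rm TV}}

\begin{document}
\title[Directed block models with many communities]{The mixing phase diagram of directed block models\\ with arbitrarily many communities}
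\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi, Passuello and Quattropani proved a mixing trichotomy for the random walk on a directed stochastic block model with a bounded number of communities of size $n$ and with logarithmic degrees. We determine the limiting total variation profile for any number of communities, any mean degree $n^{o(1)}$ and any rewiring probability up to $1/2$, assuming only two conditions which are necessary for strong connectivity. In particular, we prove the cutoff conjectured by those authors for many weakly connected communities, and we give a necessary and sufficient condition for cutoff. When the number of communities diverges, the exponential profiles of the trichotomy give way to explicit functionals of a Poisson process. Close to the connectivity threshold a further transition takes place, at which poorly connected communities trap the walk and destroy the cutoff.
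\end{abstract}
\maketitle

\section{Introduction}

\subsection{Cutoff and metastability: two ways of reaching equilibrium}
A large Markov chain has a \emph{cutoff} if its distance to equilibrium falls from almost $1$ to almost $0$ in a window much shorter than its mixing time. On random graphs this usually reflects a law of large numbers. Every step produces some entropy, and the walk mixes when the total reaches the logarithm of the number of vertices. A bottleneck has the opposite effect. If mixing requires a single rare transition, then the distance decays like the tail of an exponential waiting time, as in \emph{metastable} systems.

By tuning the strength of the bottleneck one can pass from one behavior to the other through a critical regime. This is called a \emph{mixing trichotomy}; see \cite{CQ} for an example. Here we ask what becomes of this picture when there are so many bottlenecks that crossing one of them is no longer enough.

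\subsection{Random walks on graphs with many communities}
Cutoff at the entropic time was proved for sparse undirected random graphs in \cite{BLPS}, for sparse random digraphs by Bordenave, Caputo and Salez \cite{BCS1,BCS2}, and for Chung--Lu digraphs in \cite{BP}. In undirected models with a bounded number of communities, the threshold for cutoff was found by Ben-Hamou \cite{BH} and by Hermon, \v{S}arkovi\'c and Sousi \cite{HSS}. For graphs of bounded degree perturbed by a random matching of small weight, Baran, Hermon, \v{S}arkovi\'c and Sousi \cite{BHSS} related cutoff to the entropy of the first added edge crossed by the walk. The same mechanism appears below.

The closest work is that of Bianchi, Passuello and Quattropani \cite{BPQ}. They take $m$ directed Erd\H{o}s--R\'enyi graphs on $n$ vertices with edge probability $\lambda\log(n)/n$, and redirect each edge to another community with probability $\alpha$. For fixed $m$ and $\lambda>1$ they prove a trichotomy, governed by the product of $\alpha$ and the entropic time of one community. In \cite[Section 2.4]{BPQ} they predict that the result extends to all degrees between the connectivity threshold and $n^{o(1)}$, and to slowly diverging $m$. They also conjecture that cutoff reappears, at a time of order $\alpha^{-1}\log m/\log\log m$, if $m\to\infty$ and each community has of order $\log m$ outgoing edges.

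We address these questions by computing the whole phase diagram (Theorem \ref{thm:main}). Let $k$ be the mean number of edges leaving a community. Two new parameters enter. The first is $\log m/\log k$, the number of jumps needed to reach most communities. It determines the shape of the profile if it is bounded, and produces a cutoff if it diverges. The second is $(k-\log m)/(\log\log m)^2$, which decides whether this cutoff survives when the walk starts in the worst community.

\section{Model and results}\label{sec:model}

\subsection{The graph model}
We use the model ${\rm DBM}(n,m,p,\alpha)$ of \cite{BPQ}. Let $V=[n]\times[m]$, $V_i=[n]\times\{i\}$ and $N=nm$. The vertex $x=(v,i)$ has \emph{label} $v$ and \emph{community} $c(x)=i$.
\begin{enumerate}
\item Independently for each $i\le m$, let $G_i$ be the digraph on $V_i$ in which every ordered pair of distinct vertices is an edge independently with probability $p$. Let $G^0$ be the union of the $G_i$.
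\item \emph{Mark} each edge independently with probability $\alpha$. For each marked edge $e$ of $G_i$, choose an independent uniform \emph{target} $J(e)\in[m]\setminus\{i\}$, and move the head of $e$ to the vertex of $V_{J(e)}$ with the same label.
\end{enumerate}
Call the resulting digraph $G$, and its law $\PP$. Let $D_x$ be the out-degree of $x$, and $O_x$ the number of its marked out-edges. Let $\cM_i$ be the set of marked edges of $G_i$, and put $k_i=|\cM_i|$ and $k_{\min}=\min_ik_i$. Set
\[
d=\E[D_x]=(n-1)p,\qquad k=\E[k_i]=\alpha nd .
\]
All parameters may depend on $n$, which tends to infinity. We assume throughout that
\begin{equation}\label{eq:H}
m\ge2,\qquad \alpha\le\tfrac12,\qquad d=n^{o(1)},\qquad d-\log N\to\infty,\qquad k-\log m\to\infty .
\end{equation}
The last two conditions are necessary for $G$ to be strongly connected with high probability (w.h.p.). Indeed, if one of them fails, then along a subsequence some vertex or some community has no outgoing edge with probability bounded away from zero.

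Let $(X_t)$ be the simple random walk on $G$, which stays put at vertices without out-edges. We write $P$ for its transition matrix and $\bP_x$ for its quenched law. Let $u$ be the uniform law on $V$, let $\pi$ be a stationary law, and put
\[
\cD_x(t)=\tv{P^t(x,\cdot)-\pi},\qquad \cD(t)=\max_{x\in V}\cD_x(t).
\]
Non-integer times are rounded down. A step along a marked edge is called a \emph{jump}.

\subsection{Preliminaries}
Three timescales are relevant:
\begin{equation}\label{eq:times}
\tent=\frac{\log n}{\log d},\qquad
t_\star=\tent+\frac{\log m}{(1-\e^{-\alpha\log k/\log d})\log d},\qquad
\ttrap=\frac{nd}{k_{\min}} .
\end{equation}
The first is asymptotic to the entropic time of \cite{BPQ}. The last is, to first order, the mean exit time from the community with the fewest outgoing edges. To interpret $t_\star$, note that a step produces entropy about $\log d$, while a whole sojourn in a community cannot produce much more than $\log k$. The denominator in $t_\star$ is the resulting entropy rate.

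The regimes are described by
\[
a_n=\alpha\tent,\qquad \rho_n=\frac{\log m}{\log k},\qquad b_n=\frac{k-\log m}{(\log\log m)^2}.
\]
Passing to subsequences, we may and do assume the following. These sequences have limits $a,\rho,b\in[0,\infty]$. Either $m$ is constant or $m\to\infty$. If $\rho$ is an integer, then $k^\rho/m\to\gamma\in[0,\infty]$. Note that $b<\infty$ forces $m\to\infty$ and $k\sim\log m$, hence $\rho=\infty$ and $a=0$. Also,
\begin{equation}\label{eq:alphat}
\alpha t_\star=a_n+\rho_n\frac{z_n}{1-\e^{-z_n}},\qquad\text{where } z_n=\frac{\alpha\log k}{\log d}\le(1+o(1))a_n .
\end{equation}
Thus $\alpha t_\star\to\infty$ if and only if $a\vee\rho=\infty$.

We now define the limiting profiles. Let $\Phi_m(s)=\frac{m-1}{m}\e^{-sm/(m-1)}$. Let $W_\gamma$ have the law of $\pois(\gamma)/\gamma$, with $W_0=0$ and $W_\infty=1$. For a real random variable $Z$ put
\begin{equation}\label{eq:Psi}
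\Psi(Z)=\begin{cases}
\Pr(Z\le\rho)&\text{if $\rho$ is not an integer},\\[2pt]
\mathrm E\big[\big(\Pr(Z\le\rho)-\Pr(Z=\rho)\,W_\gamma\big)_+\big]&\text{if $\rho$ is an integer}.
\end{cases}
\end{equation}
Finally, for $0<a<\infty$, cut $[0,\beta]$ into intervals $I$ at the points of a Poisson process of rate $a$, and set
\[
\Lambda_\beta=\sum_I\,(|I|\wedge1).
\]

\subsection{Main results}
\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}. Then $\pi$ is w.h.p.\ unique, and $\tv{\pi-u}\to0$ in probability. The following limits hold in probability for fixed $\beta>0$.
\begin{enumerate}
\item[(i)] \textbf{Cutoff.} If $a\vee\rho=\infty$ and $b=\infty$, then $\cD(\beta t_\star)\to\one_{\{\beta<1\}}$ for $\beta\ne1$.
\item[(ii)] \textbf{Critical case.} If $0<a<\infty$ and $\rho<\infty$, then for $\beta\neq1+\rho$,
\begin{equation}\label{eq:crit}
\cD(\beta\tent)\to\begin{cases}\Psi(\Lambda_\beta-1)&\text{if }m\to\infty,\\
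\one_{\{\beta<1\}}+\Phi_m(a\beta)\one_{\{\beta>1\}}&\text{if $m$ is constant}.\end{cases}
\end{equation}
\item[(iii)] \textbf{Supercritical case.} If $a=0$ and $\rho<\infty$, then
\begin{equation}\label{eq:super}
\cD(\beta/\alpha)\to\begin{cases}\Psi(\pois(\beta))&\text{if }m\to\infty,\\
\Phi_m(\beta)&\text{if $m$ is constant}.\end{cases}
\end{equation}
For constant $m$, the second line of \eqref{eq:crit} holds as well, with $a=0$.
\item[(iv)] \textbf{Trapping.} If $0<b<\infty$, then $\cD(\beta t_\star)\to\e^{-b(\beta-1)_+}$. If $b=0$, then $t_\star/\ttrap\to0$ and $\cD(\beta\ttrap)\to\e^{-\beta}$.
\end{enumerate}
In case {\rm(i)}, $\min_x\cD_x$ has the same limit as $\cD$. This is also true in cases {\rm(ii)} and {\rm(iii)} if $\liminf d/\log N>1$.
\end{theorem}

The four cases are exhaustive. They yield the following criterion, in which no convergence of the parameters is assumed.

\begin{corollary}\label{cor:cutoff}
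Under \eqref{eq:H}, there is a sequence $t_n$ such that $\cD(\beta t_n)\to\one_{\{\beta<1\}}$ in probability for all $\beta\neq1$ if and only if
\[
\alpha t_\star\to\infty\qquad\text{and}\qquad k-\log m\gg(\log\log m)^2 .
\]
In that case one can take $t_n=t_\star$.
\end{corollary}

\subsection{Some comments on the results}

\subsubsection*{The trichotomy and the conjectured cutoff}
The main theorem of \cite{BPQ} is the case where $m$ is constant and $d\sim\lambda\log n$, with $\lambda>1$. If instead $m\to\infty$ and $k\sim\lambda'\log m$ with $\lambda'>1$, then (i) gives cutoff at $\alpha^{-1}\log m/\log\log m$. This is the conjecture recalled in the introduction. Part (iv) shows exactly where it stops being true as $k$ approaches $\log m$.

\subsubsection*{The new profiles}
For $0<\rho<1$, the first line of \eqref{eq:crit} equals $1$ for $\beta<1+\rho$, and $(1+a\rho)\e^{-a(\beta-\rho)}$ for $\beta>1+\rho$. For non-integer $\rho$, the first line of \eqref{eq:super} is the tail of a Gamma law of shape $\lceil\rho\rceil$. The formulas of \cite{BPQ}, read with $m=\infty$, remain valid in the critical case exactly when $m=n^{o(1)}$, and in the supercritical case exactly when $m\ll k$.

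\subsubsection*{Dependence on the starting point}
The condition in the last sentence of Theorem \ref{thm:main} cannot simply be dropped. Take $m=2$, $\alpha=1/\tent$ and $d=\log N+\frac12\log\log N$. Since $N\e^{-d}d^2\alpha\to\infty$, w.h.p.\ some vertex $x$ has $D_x=2$ and $O_x=1$. Its first step goes to a uniform community, and Lemma \ref{lem:avoid} and \eqref{eq:fixedm} below give $\cD_x(\beta\tent)\to0$ for all $\beta>1$. So the trichotomy extends to the connectivity threshold for the worst starting point, but not for every starting point.

\subsubsection*{What is not covered}
We do not describe the windows around the discontinuities of the profiles. Nor do we treat heterogeneous communities, or polynomial degrees, for which $\tent$ is bounded.

\subsection{Organization of the proof}
In place of the tree explorations of \cite{BCS1,BP,BPQ} we use operator norms. For graphs of diverging degree, an almost optimal spectral bound is known to locate the cutoff; see \cite{LP,H}. Our graph has bottlenecks, so we apply such bounds separately inside and between communities, and the main task is to combine them.

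Section \ref{sec:prel} contains the norm bounds and the other common tools. Section \ref{sec:super} treats $a=0$. There we approximate the exit laws of all communities at once, and then follow the information carried by the current community. Section \ref{sec:sub} treats $a>0$, where the key step is a decoupling estimate for the last jump. Section \ref{sec:proof} concludes the proof.

\section{Approximations and auxiliary processes}\label{sec:prel}
We take $n$ large, so that $\log N\le d$ and $\log m\le d\wedge k$. Put $\ell=\lceil\tent\rceil$ and $T=\lfloor d\rfloor$, and note that $1\ll\ell\ll d$. A sequence is \emph{negligible} if it is $O(d^{-r})$ for every $r$. Examples are $n^{-\eps}$ and $\e^{-\eps\sqrt d}$. The letter $C$ denotes constants. Error terms are deterministic, and uniform in the vertices and communities involved. Estimates on the quenched law are understood to hold w.h.p.

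For a measure $\mu$ on $V$, let $|\mu|$ be its mass and $\bar\mu(i)=\mu(V_i)$. For a measure $\nu$ on $[m]$, let $\widehat\nu(x)=\nu(c(x))/n$. The map $\mu\mapsto\mu\Pi:=\widehat{\bar\mu}$ is an orthogonal projection, and $\|\mu\Pi\|_2=\|\bar\mu\|_2/\sqrt n$. We write $\mu\approx\mu'$ for $\|\mu-\mu'\|_1=o(1)$. We often use that $\mu\approx\mu'$ as soon as $\|(\mu-\mu')_+\|_1=o(1)$ and $|\mu|\ge|\mu'|-o(1)$.

Let $B(i,j)$ be the number of edges of $\cM_i$ with target $j$. The \emph{coarse graph} is the multigraph on $[m]$ with adjacency matrix $B$. Its random walk has kernel $K(i,j)=B(i,j)/k_i$.

\subsection{Degrees}
A vertex $x$ is \emph{regular} if $|D_x-d|\le d^{3/4}$ and $|O_x-\alpha d|\le d^{3/4}$. It is \emph{thin} if $D_x\le d/1000$. A community $i$ is \emph{typical} if $|k_i-k|\le k^{3/4}$, and \emph{deep} if $k_i\le k/1000$. A regular vertex of a typical community is \emph{good}. By Chernoff's bound,
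\begin{equation}\label{eq:thin}
\PP(x\text{ is thin})\le\e^{-0.99d},\qquad\PP(i\text{ is deep})\le\e^{-0.99k}.
\end{equation}
These bounds remain true conditionally on the presence of prescribed edges.

Two observations will give union bounds down to the connectivity threshold. First, suppose that any $r$ prescribed objects out of $j$ are all bad with probability at most $q^r$. Then
\begin{equation}\label{eq:sample}
\PP(\text{more than $\eps j$ objects are bad})\le(2q^\eps)^j .
\end{equation}
Second, a binomial variable $Z$ satisfies $\E[s^Z]\le\e^{-(1-s)\E Z}$. Hence \eqref{eq:H} gives
\begin{equation}\label{eq:union}
N\,\E[d^{-D_x}]\le N\e^{1-d}\to0,\qquad m\,\E[(d\wedge k)^{-k_i}]\le\e^{1-(k-\log m)/2}\to0 .
\end{equation}

\begin{lemma}\label{lem:deg}
W.h.p.\ the following hold.
\begin{enumerate}
\item[(a)] All in- and out-degrees lie in $[1,4d]$ in $G$ and $G^0$, and in $[1,4k]$ in the coarse graph.
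\item[(b)] In every $V_i$, the vertices which are irregular, or whose in-degree in $G_i$ differs from $d$ by more than $d^{3/4}$, form a negligible fraction.
\item[(c)] At most $m\e^{-\sqrt k/4}$ communities are atypical. In particular none is, if $\rho<\infty$.
\item[(d)] For every $i$, all but $o(k_i)$ edges of $\cM_i$ have a regular head in $G^0$ and a good head in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
A sum of independent Bernoulli variables with mean $s$ vanishes with probability at most $\e^{-s}$, and exceeds $4s$ with probability at most $\e^{-2s}$. This gives (a). Such a sum exceeds $6s+3d$ with probability at most $2^{-3d}$. Each of the two defects in (b) occurs independently over the vertices, with probability at most $4\e^{-\sqrt d/3}$, so (b) follows. A community is atypical with probability at most $2\e^{-\sqrt k/3}$, and Markov's inequality gives (c).

For (d), condition on $(D_x,O_x)_{x\in V}$. This determines the $k_i$ and the regular and good vertices. Reveal the heads of the edges of $\cM_i$ one at a time. Each has a uniform target, and a label which is uniform among at least $n-1-4d$ values. By (b) and (c), it is bad with conditional probability at most $q$, where $q-2\e^{-\sqrt k/4}$ is negligible. Thus $2q^\eps\le1/(d\wedge k)$ for each fixed $\eps$, and \eqref{eq:sample} and \eqref{eq:union} apply.
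\end{proof}

\subsection{Operator norms}
We use the following result of Bandeira and van Handel \cite[Theorem 3.1]{BvH}. If $Z$ is an $r\times r$ matrix with independent centered Gaussian entries of variances $v_{ij}$, then
\begin{equation}\label{eq:BvH}
\E\|Z\|\le C\Big(\max_i\big(\textstyle\sum_jv_{ij}\big)^{1/2}+\displaystyle\max_j\big(\textstyle\sum_iv_{ij}\big)^{1/2}+\displaystyle\max_{i,j}(v_{ij}\log r)^{1/2}\Big),
\end{equation}
where $C$ is universal. Let $A^0$ be the adjacency matrix of $G^0$. Let $A^{\rm in}$ and $A^{\rm ex}$ be those of the unmarked and of the marked edges of $G$.

\begin{lemma}\label{lem:norm}
For $A\in\{A^0,A^{\rm in},A^{\rm ex}\}$ we have $\E\|A-\E A\|\le C\sqrt d$. Moreover, $\E\|B-\E B\|\le C\sqrt k$.
\end{lemma}
\begin{proof}
Each of the four matrices is a sum $\sum_eZ_e$ of independent matrices, indexed by the possible edges of $G^0$, where $Z_e$ is zero or a matrix unit. By symmetrization, its expected deviation is at most $\sqrt{2\pi}\,\E\|\sum_eg_eZ_e\|$, with independent standard Gaussians $g_e$. Given the $Z_e$, we apply \eqref{eq:BvH}, the variances being the entries of the original matrix. The expected maximal row and column sums are $O(d)$ for $A$ and $O(k)$ for $B$. This proves the claim for $A$, whose entries are at most $1$.

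The off-diagonal entries of $B$ are binomial with mean $k/(m-1)$. Hence $\E\max B(i,j)$ is $O(1)$ if $k\le\sqrt m$, and $O(\log m+k/m)$ otherwise. In both cases $\log m\cdot\E\max B(i,j)=O(k)$.
\end{proof}

All our claims concern convergence in probability. By Markov's inequality it therefore suffices to prove them, for each fixed $C_0$, on the event that these deviations are at most $C_0\sqrt d$ and $C_0\sqrt k$. From now on, exceptional events are intersected with this event, and constants may depend on $C_0$. Put $\theta=C_1/\sqrt d$, with $C_1$ a large constant.

Let $R$ and $S$ be the parts of $P$ corresponding to unmarked and marked edges, with the rows of irregular vertices set to zero. Put $\tilde P=R+S$. Up to errors of norm $O(\sqrt d)$, we have $A^0=np\Pi$ and $A^{\rm in}=(1-\alpha)np\Pi$, while $A^{\rm ex}$ is constant on each block $V_i\times V_j$, with entries at most $2d/N$. Consequently, for every measure $\mu\ge0$,
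\begin{gather}
\|\mu R\|_2\le\theta\|\mu\|_2+\frac{2\|\bar\mu\|_2}{\sqrt n},\qquad
\|\mu S\|_2\le\theta\|\mu\|_2+\frac{3|\mu|}{\sqrt N},\label{eq:RS}\\
\|\mu R(I-\Pi)\|_2\le\theta\|\mu\|_2,\qquad\|\mu S(I-\Pi)\|_2\le\theta\|\mu\|_2.\label{eq:flat}
\end{gather}
Since $\overline{\mu R}\le\bar\mu$ and $|\mu|\le\sqrt m\|\bar\mu\|_2$, it follows that
\begin{equation}\label{eq:iter}
\|\mu R^s\|_2\le\theta^s\|\mu\|_2+\frac{3\|\bar\mu\|_2}{\sqrt n},\qquad
\|\mu\tilde P\|_2\le2\theta\|\mu\|_2+\frac{5\|\bar\mu\|_2}{\sqrt n}.
\end{equation}
In particular $\|\delta_x\tilde P^s\|_2\le(2\theta)^s+6/\sqrt n$. By \eqref{eq:flat}, for fixed $\eps>0$ and all $s\ge(1+\eps)\tent$,
\begin{equation}\label{eq:local}
\|\delta_xR^s(I-\Pi)\|_2+\|\delta_x\tilde P^s(I-\Pi)\|_2\le\frac{C}{\sqrt{nd}} .
\end{equation}

\subsection{The annealed random walk}
As in \cite{BCS1,BCS2}, we generate the graph along several successive walks, revealing the out-edges of a vertex when it is first visited. A step from a newly revealed vertex with $D_x\ge1$ leads to a uniform label among the other $n-1$. It changes community according to the kernel $Q$ with $Q(i,i)=1-\alpha$ and $Q(i,j)=\alpha/(m-1)$ for $j\neq i$.

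Let $\cC_t$ be the event that $X_0,\dots,X_{t-1}$ are regular and distinct.

\begin{lemma}\label{lem:avoid}
For every $x$, $\bP_x(X_1\text{ is regular})=1-o(1)$. For every regular $x$, $\bP_x(\cC_T)=1-o(1)$.
\end{lemma}
\begin{proof}
Let $\varphi_x$ be the quenched probability that one of $X_1,\dots,X_T$ is irregular, or that $X_0,\dots,X_T$ are not distinct. Reveal the out-neighbors $y_1,\dots,y_j$ of $x$, and suppose that $1\le j\le4d$. Run a walk of $T-1$ steps from each of them in turn. Stop a walk, and say that it fails, if it reveals an irregular vertex or steps on $x$, on some $y_l$, or on a vertex visited before.

Given the earlier walks, each walk fails with probability at most
\[
q=T\Big(4\e^{-\sqrt d/3}+\frac{1+4dT}{n-1}\Big),
\]
which is negligible. So the number $Z$ of failures satisfies $\E[q^{-Z}\mid D_x=j]\le2^j$. We have $j\varphi_x\le\E[Z\mid G]$. Jensen's and Markov's inequalities give $\PP(\varphi_x>\eps\mid D_x=j)\le(2q^\eps)^j\le d^{-j}$. Now use \eqref{eq:union}.
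\end{proof}

Let $\xi_s$ be the indicator that step $s$ is a jump, and let $0=\sigma_0<\sigma_1<\cdots$ be the jump times. Write $\ber$ for the law under which the $\xi_s$ are independent Bernoulli variables of mean $\alpha$.

\begin{lemma}\label{lem:word}
Fix a deterministic family of at most $\e^d$ sets $\mathcal A\subset\{0,1\}^T$. Uniformly over this family and over regular $x$,
\[
\bP_x\big((\xi_s)_{s\le T}\in\mathcal A\big)=\ber(\mathcal A)+o(1).
\]
If $m$ is constant and $1\ll t\le T$, then also $P^t(x,V_j)=Q^t(c(x),j)+o(1)$ for regular $x$.
\end{lemma}
\begin{proof}
Reveal the out-edges of $x$ and of its out-neighbors. For $\omega\in\{0,1\}^2$ and unrevealed $z$, put
\[
w_\omega(z)=\bP_x\big(X_2=z,\ (\xi_1,\xi_2)=\omega,\ \cC_2\big).
\]
These weights are determined by the revealed edges, and at most $4d^2$ of them are nonzero. Since $\|\delta_x\tilde P^2\|_2\le C/d$, we may restrict to outcomes with $\|w_\omega\|_2\le C/d$. The same bound shows that $\delta_x\tilde P^2$ gives mass $O(d^{-1/2})$ to the $O(d)$ revealed vertices. By Lemma \ref{lem:avoid} and the definition of regularity, $|w_\omega|=\ber(\omega)+o(1)$.

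Run one walk of $T-2$ steps from each $z$ in the support of $w_\omega$. Stop it if it finds no out-edge, or if it steps on a revealed vertex or on that support. Given the earlier walks, it is stopped with probability $o(1)$, and until then its communities follow $Q$. Let $\chi_z$ indicate that it is not stopped and that its jump indicators, preceded by $\omega$, belong to $\mathcal A$. The conditional mean of $\chi_z$ is at least $\ber(\mathcal A\mid\omega)-o(1)$, and
\[
\bP_x\big(\xi\in\mathcal A,\ (\xi_1,\xi_2)=\omega\big)\ge\E\Big[\sum_zw_\omega(z)\chi_z\,\Big|\,G\Big].
\]
Hoeffding's lemma bounds the negative exponential moments of the sum, and Jensen's inequality transfers these bounds to its conditional expectation. Hence the right side is below $|w_\omega|\,\ber(\mathcal A\mid\omega)-\eps$ with probability at most $\e^{-\eps^2d^2/C}$. A union bound over $x$, $\omega$, the sets $\mathcal A$ and their complements proves the first claim.

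The same argument gives $P^t(x,V_j)\ge\sum_{\omega,z}w_\omega(z)Q^{t-2}(c(z),j)-o(1)$ for every $j$. If $\alpha\to0$, all but $o(1)$ of the weight has $c(z)=c(x)$. If $\alpha$ is bounded below, all entries of $Q^{t-2}$ and $Q^t$ are $1/m+o(1)$. In both cases the lower bound is $Q^t(c(x),j)-o(1)$. Summing over $j$ gives the matching upper bound.
\end{proof}

\subsection{The coarse-grained walk}
\begin{lemma}\label{lem:coarse}
Suppose that $m\to\infty$.
\begin{enumerate}
\item[(a)] Fix $r\ge1$. If $\nu$ is a sub-probability on the typical communities and $\|\nu\|_2^2=o(k^r/m)$, then $\nu K^r\approx|\nu|\bar u$.
\item[(b)] Let $\rho<\infty$, and fix $q,q'\in[0,1]$. Let $\mu$ be a probability on $V$ such that
\begin{equation}\label{eq:form}
\mu\approx\mu'+q'\,\widehat{K^\rho(i,\cdot)}+(1-q)u,
\end{equation}
where $\mu'$ is supported on $o(N)$ vertices, and the middle term is absent if $\rho$ is not an integer. Then $\tv{\mu-u}$ tends to $\mathrm E[(q-q'W_\gamma)_+]$ if $\rho$ is an integer, and to $q$ otherwise.
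\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\tilde K$ be $K$ with the atypical rows set to zero. By the bound on $B-\E B$, for any $\nu\ge0$ the vector $\nu\tilde K$ is at most $(1+o(1))|\nu|/m$ plus a vector of $\ell^2$-norm at most $Ck^{-1/2}\|\nu\|_2$. Iterating, $\nu\tilde K^r$ is at most $(1+o(1))|\nu|/m$ plus a vector of $\ell^2$-norm
\[
O\big(k^{-r/2}\|\nu\|_2+(km)^{-1/2}\big)=o(m^{-1/2}).
\]
By Lemma \ref{lem:deg}(d), $|\nu\tilde K^r|=|\nu|-o(1)$. The claim follows.

(b) Since $\tv{\mu-u}=\sum_y(u(y)-\mu(y))_+$, the support of $\mu'$ can be ignored. This settles non-integer $\rho$. For integer $\rho$ we need the limit of
\[
\frac1m\sum_j\big(q-q'mK^\rho(i,j)\big)_+ .
\]
If $\gamma=0$, then $K^\rho(i,\cdot)$ is supported on at most $(4k)^\rho=o(m)$ points. If $\gamma=\infty$, use (a).

Let $0<\gamma<\infty$, so that $\rho\ge1$. Condition on the $k_j$, which are all $(1+o(1))k$. Explore the coarse graph from $i$ in breadth-first order, and let $\Gamma_l$ be the set of communities at distance $l$. For $l\le\rho-2$, each edge out of $\Gamma_l$ hits a community seen before with conditional probability $O(1/k)$. By \eqref{eq:sample}, $|\Gamma_{l+1}|=(1+o(1))k|\Gamma_l|$ with probability $1-o(1/m)$. Each point of $\Gamma_{\rho-1}$ has $K^{\rho-1}(i,\cdot)$-mass at least $(1-o(1))k^{1-\rho}$. Hence $K^{\rho-1}(i,\cdot)\approx k^{1-\rho}\one_{\Gamma_{\rho-1}}$, and $K^\rho(i,\cdot)\approx(Z_j/(\gamma m))_{j\le m}$, where $Z_j$ counts the edges from $\Gamma_{\rho-1}$ to $j$.

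These $(\gamma+o(1))m$ edges have independent targets. For $j\notin\Gamma_{\rho-1}$, the variable $Z_j$ is binomial and converges in law to $\pois(\gamma)$. Changing one target changes $\frac1m\sum_j(q-q'Z_j/\gamma)_+$ by at most $2/m$. The bounded differences inequality and a union bound over $i$ finish the proof.
\end{proof}

\section{Supercritical regime}\label{sec:super}
In this section $a=0$. Put $s_0=100\ell$, so that $\alpha s_0\to0$ and $s_0=o(d)$. Let $P_i$ be the kernel of the walk on $G_i$.

\subsection{Local equilibrium}
The stationary law of a single community was described by Cooper and Frieze \cite{CF}. We need estimates that hold in all $m$ communities at once, where $m$ may be superpolynomial in $n$, so we prove them directly.

\begin{lemma}\label{lem:localmix}
W.h.p., every $P_i$ has a unique stationary law $\pi_i$. Moreover, for all $x,y\in V_i$, all $s\ge0$ and all vectors $v$ on $V_i$ with zero sum,
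\begin{gather}
\|vP_i^2\|_2\le d^{-1/3}\|v\|_2,\qquad|P_i^s(x,y)-\pi_i(y)|\le Cd^{-(s-1)/6},\label{eq:contr}\\
\sum_{s=2}^{2s_0}P_i^s(x,y)\le\frac Cd,\qquad\pi_i(y)\le\frac Cn.\label{eq:green}
\end{gather}
In particular, $|P_i^s(x,y)-\pi_i(y)|\le n^{-10}$ for $s\ge s_0$.
\end{lemma}
\begin{proof}
\emph{Step 1: contraction.} By \eqref{eq:thin}, the expected number of pairs of thin vertices which are adjacent or have a common neighbor in $G^0$, ignoring orientations, is $O(Nd^2\e^{-1.98d})$. So we may assume that there are none. Then the column sums of $P_i$ are at most $4001$, and hence $\|P_i\|\le C$.

Write $v''$ for the restriction of $v$ to the thin vertices. If $v$ has zero sum, then $vP_i=vP_i(I-\Pi)$, and the bound on $A^0$ gives
\[
\|vP_i\|_2\le\theta\|v\|_2+C\|v''\|_2 .
\]
The in-neighborhoods of the thin vertices are disjoint, have size at most $4d$, and contain no thin vertex. By Cauchy--Schwarz, $\|(vP_i)''\|_2\le Cd^{-1/2}\|v\|_2$. Applying the last display to $vP_i$ yields $\|vP_i^2\|_2\le Cd^{-1/2}\|v\|_2$. This proves uniqueness and \eqref{eq:contr}.

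Let $u_i$ be the uniform law on $V_i$. From $\pi_i=(\pi_i-u_i)P_i^2+u_iP_i^2$ we get $\|\pi_i\|_2\le C/\sqrt n$. From any vertex, the next one is thin with probability at most $1000/d$. Hence $P_i^s(x,y)\le C/d$ for $s=2$, and so for all $s\ge2$. Together with $P_i^s(x,y)\le Cd^{-(s-1)/6}+C/\sqrt n$, this proves the first bound in \eqref{eq:green}. Note also that $P_i^s(x,y)\le d^{-5}$ for $s\ge40$.

\emph{Step 2: self-avoiding paths.} Fix $z\in V_i$. Let $Z_s$ be the total $P_i$-weight of the self-avoiding paths of length $s$ ending at $z$. Then $Z_s\le4001^s$. We claim that for $40\le s\le2s_0$, outside an event of probability $\e^{-2d}$,
\begin{equation}\label{eq:Zrec}
Z_{s+1}\le(1+1/d)Z_s+1/d .
\end{equation}
We use decoupling by random selectors, a standard device \cite{dlPG}. Color each vertex of $V_i\setminus\{z\}$ red, independently with probability $\kappa=1/(s+1)$. Let $\Ec$ denote the average over the colors. Let $w(y)$ be the weight of the self-avoiding paths of length $s$ from $y$ to $z$ with no red vertex, truncated at $d^{-5}$. Put
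\[
Y=\sum_{x\text{ red}}\sum_yP_i(x,y)w(y),\qquad Y'=\frac{\#\{\text{red vertices}\}}{n-1}\sum_yw(y).
\]
Condition on the colors and on the out-edges of the non-red vertices. Then $Y$ is a sum of independent variables in $[0,d^{-5}]$, and its mean is at most $Y'$. Therefore
\[
\E\,\Ec\exp\big(d^4(Y-(1+1/d)Y')\big)\le1.
\]
By Jensen's and Markov's inequalities, $\Ec Y\le(1+1/d)\Ec Y'+2d^{-3}$ with probability at least $1-\e^{-2d}$. On the event of Step 1 the truncation has no effect, and then
\[
\Ec Y=\kappa(1-\kappa)^sZ_{s+1},\qquad\Ec Y'\le\kappa(1-\kappa)^sZ_s .
\]
Since $\kappa(1-\kappa)^s\ge1/(\e(s+1))$, this proves \eqref{eq:Zrec}. By a union bound, w.h.p.\ $Z_s\le C$ for all $z\in V$ and all $s\le2s_0$.

\emph{Step 3: loops.} Loop erasure encodes a path by a self-avoiding path together with a closed path at each of its vertices. By Step 1, the closed paths of length at most $2s_0$ at a given vertex have total weight at most $1+C/d$. Thus
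\[
s_0n\big(\pi_i(z)-n^{-10}\big)\le\sum_{s\le2s_0}\sum_xP_i^s(x,z)\le\sum_{s\le2s_0}(1+C/d)^{s+1}Z_s\le Cs_0 .\qedhere
\]
\end{proof}

\subsection{The first jump}
For an edge $e$ of $G_i$ with tail $x$, put $\pi_i(e)=\pi_i(x)/D_x$.

\begin{lemma}\label{lem:weights}
W.h.p., $\sum_{e\in\cM_i}|nd\,\pi_i(e)-1|=o(k_i)$ for all $i$.
\end{lemma}
\begin{proof}
Fix $\eps>0$, and call $e$ bad if $|nd\,\pi_i(e)-1|>\eps$. We first show that the bad edges form a negligible fraction of each $G_i$. Fix $h\ge1$. If $z$ cannot be reached in at most $2h$ steps from a vertex as in Lemma \ref{lem:deg}(b), then $D_z\sim d$ and $n\,u_iP_i^{2h}(z)=1+o(1)$. This excludes a negligible fraction of the vertices. By \eqref{eq:contr}, $\|\pi_i-u_iP_i^{2h}\|_2^2\le Cd^{-2h/3}/n$. So the fraction of bad edges is $O(d^{-2h/3})$, and $h$ is arbitrary.

Given $G_i$ and $k_i$, the set $\cM_i$ is a uniform set of $k_i$ edges. By \eqref{eq:sample} and \eqref{eq:union}, w.h.p.\ it contains at most $\eps k_i$ bad edges, for every $i$. By \eqref{eq:green}, the sum in the statement is then at most
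\[
C\eps k_i+Cd\,\Sigma_i,\qquad\text{where }\Sigma_i=\sum_{z\in V_i\text{ thin}}O_z/D_z .
\]
It remains to show that $d\,\Sigma_i=o(k_i)$. The number $n_i$ of nonzero terms in $\Sigma_i$ is binomial, with mean at most $k\e^{-0.99d}$. We distinguish three cases.

If $k\ge d^3$, then w.h.p.\ $n_i\le6k\e^{-0.99d}+3d$ and $k_i\ge k/2$ for all $i$, which suffices. If $k\le d/2$, then $m\le\e^{d/2}$, and w.h.p.\ all $n_i$ vanish.

Let $d/2<k<d^3$. W.h.p.\ all $n_i\le1$, because $mk^2\e^{-1.98d}\to0$. W.h.p.\ $n_i=0$ whenever $k_i<k/2$. Indeed, the other $n-1$ vertices of a community have fewer than $k/2$ marked edges with probability at most $\e^{-k/9}$, and $mk\e^{-0.99d-k/9}\to0$. Finally, $\alpha$ is negligible, so \eqref{eq:sample} and \eqref{eq:union} give $\max_zO_z/D_z=o(1)$. Hence $d\,\Sigma_i$ is either zero or $o(d)=o(k_i)$.
\end{proof}

\begin{proposition}\label{prop:exit}
Let $r_i=k_i/(nd)$, and let $\mathfrak e$ be the edge used in the first jump. For all $i$ and all $y\in V_i$:
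\begin{enumerate}
\item[(a)] $\bP_y(\sigma_1>t)\le(1+o(1))\,\e^{-(1-o(1))r_it}$, uniformly in $t\ge0$.
\item[(b)] If $y$ is regular, the law of $(\sigma_1,\mathfrak e)$ is within $o(1)$ of ${\rm Geom}(r_i)\otimes{\rm Unif}(\cM_i)$ in total variation.
\item[(c)] If the tail of $e\in\cM_i$ is not thin, then $\bP_y(\mathfrak e=e)\le C/d+C/k_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may run the walk on $G_i$, and let $\sigma_1$ be the first time it uses a marked edge. Let $g(y,e)$ be the expected number of times it uses $e$ in the first $s_0$ steps. By \eqref{eq:green}, $g(y,e)\le C/d$ unless both $y$ and the tail of $e$ are thin.

Put $g(y)=\sum_{e\in\cM_i}g(y,e)$. Given $G^0$, and for non-thin $y$, this is a sum of independent variables in $[0,C/d]$ with total mean $\alpha s_0$. It exceeds $\eps$ with probability at most $(\e\alpha s_0/\eps)^{\eps d/C}\le\e^{-2d}$. So w.h.p.\ $g(y)=o(1)$ for all non-thin $y$.

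Choose an integer $w$ with $s_0\ll w\ll1/\alpha$. Since $r_i\le4\alpha$, we have $wr_i\to0$. Any step after the first $s_0$ uses $e$ with probability $\pi_i(e)\pm n^{-10}$. By Lemma \ref{lem:weights}, these probabilities sum to $(1+o(1))r_i$ over $\cM_i$. From a regular vertex, the walk therefore avoids $\cM_i$ for $w$ steps with probability $1-o(1)$. Now start from any $y$, and decompose according to the last step $s\le w$ that uses a marked edge. Keep only $s>s_0$ and edges whose head in $G_i$ is regular. Lemmas \ref{lem:deg}(d) and \ref{lem:weights} give
\[
\bP_y(\sigma_1\le w)\ge(1-o(1))\,wr_i .
\]
Iterating this bound proves (a).

By the Markov property at time $t$,
\begin{equation}\label{eq:dom}
\bP_y(\sigma_1=t+s_0+1,\ \mathfrak e=e)\le\bP_y(\sigma_1>t)\,\big(\pi_i(e)+n^{-10}\big).
\end{equation}
Insert (a). By Lemma \ref{lem:weights}, the resulting measure is within $o(1)$ in $\ell^1$ of ${\rm Geom}(r_i)\otimes{\rm Unif}(\cM_i)$. For regular $y$ we have $\bP_y(\sigma_1\le s_0)\le g(y)=o(1)$, and (b) follows. Summing \eqref{eq:dom} over $t$, using \eqref{eq:green} and adding $g(y,e)$ gives (c).
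\end{proof}

Write $Y_j=X_{\sigma_j}$, $I_j=c(Y_j)$ and $\tau_j=\sigma_{j+1}-\sigma_j$.

\begin{corollary}\label{cor:horizon}
If $y$ is good and $\alpha t\to\beta\in(0,\infty)$, then
\[
P^t(y,\cdot)\approx\sum_{r\ge0}\e^{-\beta}\frac{\beta^r}{r!}\,\widehat{K^r(c(y),\cdot)} .
\]
\end{corollary}
\begin{proof}
By Proposition \ref{prop:exit}(b) and Lemma \ref{lem:deg}(d), $Y_1$ is good with probability $1-o(1)$. So any fixed number of jumps can be coupled, with error $o(1)$, to a $K$-chain with independent ${\rm Geom}(\alpha)$ holding times. This identifies the law of $c(X_t)$.

By Lemma \ref{lem:avoid}, $X_{t-s_0}$ is regular with probability $1-o(1)$. For regular $z$, Lemma \ref{lem:avoid}, Proposition \ref{prop:exit}(b) and \eqref{eq:local} give $P^{s_0}(z,\cdot)\approx\delta_zR^{s_0}\approx u_{c(z)}$. Hence $\delta_yP^t\approx\delta_yP^t\Pi$.
\end{proof}

\subsection{Global equilibrium after many jumps}
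Assume now that $\rho=\infty$. The errors in Proposition \ref{prop:exit} cannot be summed over $\rho_n$ jumps. The following arguments only need them to affect a vanishing fraction of the jumps.

\begin{lemma}\label{lem:renewal}
No edge joins two deep communities. Moreover, uniformly in the initial law and in $j$:
\begin{enumerate}
\item[(a)] For $j\ge2$, $Y_j$ is good with probability $1-o(1)$.
\item[(b)] For $j\ge3$, $\bE[\alpha\tau_j\one_{\{I_j\text{ deep}\}}]=o(1)$.
\item[(c)] If $r\to\infty$, then $\alpha(\sigma_r-\sigma_1)/r\to1$ in $\bP$-probability.
\end{enumerate}
\end{lemma}
\begin{proof}
From a regular vertex, the next jump lands on a good vertex with probability $1-o(1)$. The vertex $X_1$ is regular with probability $1-o(1)$, and $Y_2$ is the first or the second landing point after time $1$. This proves (a) for $j=2$, and the Markov property extends it to $j\ge2$.

If $k>2\log m$, then by \eqref{eq:thin} w.h.p.\ no community is deep. Suppose that $k\le2\log m\le2d$. We use three first moment bounds, in which connectedness and cycles ignore orientations.
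\begin{itemize}
\item The connected subgraphs of the coarse graph with at most four edges and two deep communities have expected number $O(mk^4\e^{-1.98k})$.
\item Those with at most four edges, a deep community and a cycle (possibly of length two) have expected number $O(k^4\e^{-0.99k})$.
\item The marked edges with a thin tail and a deep target have expected number $O(mk\e^{-0.99(d+k)})$.
\end{itemize}
All three tend to zero, so we may assume that no such objects exist. Let $\partial$ be the set of communities having an edge to a deep one. Then every community has at most one edge to a community which is deep or in $\partial$, and deep communities have none.

By Proposition \ref{prop:exit}(c), $\bP(I_{j+1}\text{ deep}\mid Y_j)\le(C/k)\one_{\{I_j\in\partial\}}$. Also $K(i,\partial)\le1000/k$ for all $i$, so the argument for (a) gives $\bP(I_j\in\partial)=o(1)$ for $j\ge2$. Thus $\bP(I_j\text{ deep})$ is $O(1/k)$ for $j\ge1$, and $o(1/k)$ for $j\ge3$. Since $\bE[\alpha\tau_j\mid Y_j]\le Ck$ by Proposition \ref{prop:exit}(a), we obtain (b).

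It follows that the deep communities contribute $o(r)$ to $\alpha(\sigma_r-\sigma_1)$, in probability. The variables $\tau_j'=\alpha\tau_j\one_{\{I_j\text{ not deep}\}}$ have uniformly exponential conditional tails. By (a) and Proposition \ref{prop:exit}(b), the mean of $\tau_j'$ given the walk up to time $\sigma_{j-2}$ is $1+o(1)$. Their covariances at distance at least $3$ are therefore $o(1)$, and Chebyshev's inequality gives (c).
\end{proof}

The next proof follows the information content of $I_j$. It is close in spirit to Ozawa's entropic proof of cutoff on Ramanujan graphs \cite{O}.

\begin{proposition}\label{prop:many}
If $a=0$ and $\rho=\infty$, then $\pi$ is unique and $\pi\approx u$. For fixed $\eps\in(0,1)$ and every $x$ outside the deep communities, $\cD_x((1+\eps)\rho_n/\alpha)=o(1)$.
\end{proposition}
\begin{proof}
\emph{Step 1: drift.} Fix any initial law, and let $\nu_j$ be the law of $I_j$. Put
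\[
U_j=\frac{\big(\log(m\nu_j(I_j))\big)_+}{\log k},\qquad\zeta_{j+1}=\big(U_{j+1}-(U_j-1)_+\big)_+ .
\]
We claim that $\bE\zeta_j$ is $O(1)$ for all $j\ge1$, and uniformly $o(1)$ for $j\ge3$. Each community has at most $4k$ in-neighbors. So, for $z\ge0$,
\begin{equation}\label{eq:tail}
\bP(\zeta_{j+1}>2+z)\le\bP\big(\nu_j(I_j)<k^{-1-z}\nu_{j+1}(I_{j+1})\big)\le4k^{-z}.
\end{equation}
Now fix $\delta>0$ and $j\ge2$. For integers $l\le0$, put
\[
H_l=\{2^{l-1}<\nu_j\le2^l\},\qquad H_l'=\big\{\nu_{j+1}>k^\delta\max(2^{l-1}/k,\,1/m)\big\}.
\]
If $\zeta_{j+1}>\delta$, then $(I_j,I_{j+1})\in H_l\times H_l'$ for some $l$. By Lemma \ref{lem:renewal}(a) and Proposition \ref{prop:exit}(b), the law of this pair is at most $\frac2k\nu_j(i)B(i,i')$, up to an error of mass $o(1)$. The bound on $B-\E B$ gives
\[
\bP(\zeta_{j+1}>\delta)\le o(1)+C\sum_l\bigg(\nu_j(H_l)\frac{|H_l'|}m+\sqrt{\nu_j(H_l)}\,\sqrt{\frac{2^l|H_l'|}{k}}\bigg).
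\]
We have $|H_l'|\le mk^{-\delta}$ and $\sum_l2^l|H_l'|\le\sum_i4k^{1-\delta}\nu_{j+1}(i)=4k^{1-\delta}$. By Cauchy--Schwarz, the right side is $o(1)$. With \eqref{eq:tail}, this proves the claim.

\emph{Step 2: most sojourns have $U_j<1$.} We have $U_0\le\rho_n$ and $U_{j+1}\le(U_j-1)_++\zeta_{j+1}$. Hence
\[
U_j\le(\rho_n-j)_++\sum_{l\le j}\zeta_l,\qquad\one_{\{U_j\ge1\}}\le U_j-U_{j+1}+\zeta_{j+1}.
\]
For $r\ge2\rho_n$, the number of $j\in[\rho_n,r)$ with $U_j\ge1$ is therefore at most $\sum_{l\le r}\zeta_l$, which has mean $o(r)$. Outside the deep communities, $\bE[\tau_j\mid Y_j]\le C/\alpha$. With Lemma \ref{lem:renewal}(b), we get
\begin{equation}\label{eq:badtime}
\bE\sum_{\rho_n\le j<r}\tau_j\one_{\{U_j\ge1\}}=o(r/\alpha).
\end{equation}

\emph{Step 3: conclusion.} We apply \eqref{eq:badtime} in two situations.
\begin{itemize}
\item The initial law is stationary, $r=\lceil k^2\rceil$, and $\mathcal I=[k^2/(3\alpha),k^2/(2\alpha)]$. Here $\bE\sigma_1\le Ck/\alpha$, and $\rho_n\le k$.
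\item The walk starts outside the deep communities, $r=\lceil2\rho_n\rceil$, and $\mathcal I=[(1+\frac\eps3)\rho_n/\alpha,(1+\frac{2\eps}3)\rho_n/\alpha]$. Here $\bE\sigma_1\le C/\alpha$.
\end{itemize}
In both, $\mathcal I$ has length of order $r/\alpha$. By Lemma \ref{lem:renewal}(c), $\mathcal I\subset[\sigma_{\lceil\rho_n\rceil},\sigma_r)$ with probability $1-o(1)$. By \eqref{eq:badtime} and averaging, there is an integer $t\in\mathcal I$ which, with probability $1-o(1)$, lies in some $[\sigma_j,\sigma_{j+1})$ with $j<r$ and $U_j<1$.

Let $\nu$ be the law of $c(X_t)$ restricted to this event. Then $\nu\le rk/m\le2k^3/m$ pointwise. By Lemmas \ref{lem:deg}(c) and \ref{lem:avoid}, $X_t$ is good with probability $1-o(1)$. Moreover $\|\nu\|_2^2=o(k^4/m)$. By Corollary \ref{cor:horizon} and Lemma \ref{lem:coarse}(a), for every fixed $M$,
\[
\tv{\bP(X_{t+M/\alpha}\in\cdot)-u}\le\Pr(\pois(M)\le3)+o(1).
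\]
In the first situation this shows that every stationary law is $\approx u$. Two distinct closed classes would carry mutually singular stationary laws, so $\pi$ is unique. The second situation then gives the last claim, because $\cD_x$ is non-increasing.
\end{proof}

\section{Critical and subcritical regimes}\label{sec:sub}
In this section $a>0$ and $m\to\infty$. Then $\alpha d\to\infty$ and $\log k\sim\log n$. Put $L=\log N/\log d$, so that $L=o(d)$ and $L/\ell\to1+\rho$.

The jump times cut $[0,t]$ into \emph{pieces}. We count at most $\ell$ steps in each piece, and set
\[
F_t=\sum_{j\ge1}\big((\sigma_j\wedge t)-(\sigma_{j-1}\wedge t)\big)\wedge\ell .
\]
We shall see that the trajectories with $F_t$ below $L$ end in a small set, while those with $F_t$ above $L$ end almost uniformly.

\subsection{Trajectories with little entropy}
\begin{lemma}\label{lem:small}
Fix $\eps\in(0,1)$ and let $t=O(L)$. The paths of length $t$ from a given vertex which have $F_t\le(1-\eps)L$ end in a set of at most $N^{1-\eps+o(1)}$ vertices.
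\end{lemma}
\begin{proof}
There are $2^t=N^{o(1)}$ choices for the jump times. Given its starting point, a piece of length $r$ has at most $\min\{(4d)^r,4dn\}\le(4d)^{(1+1/\ell)(r\wedge\ell)}$ possible endpoints. Multiply these bounds.
\end{proof}

\subsection{Decoupling the last jump}
Fix the starting point $x$. For $1\le s\le T$ and $f\in\mathbb Z$, put
\[
\eta_{s,f}=\bP_x(X_s\in\cdot\,,\ \xi_s=1,\ F_s\ge f,\ \cC_s),\qquad\eta_{0,f}=\one_{\{f\le0\}}\delta_x .
\]
Operator norms do not prevent a jump from sending many small masses into the same community. The next lemma rules this out for the measures $\eta_{s,f}$.

\begin{lemma}\label{lem:decouple}
W.h.p., for all $x$, all $f$ and all $1\le s\le T$, there is a vector $\Delta_{s,f}$ on $[m]$ with
\[
\bar\eta_{s,f}\le\frac{|\eta_{s,f}|}{m-1}+\Delta_{s,f},\qquad\|\Delta_{s,f}\|_2\le d^3\|\eta_{s,f}\|_2 .
\]
\end{lemma}
\begin{proof}
Condition on $G^0$ and on the marks, so that only the targets are random. For a marked edge $e$, let $\phi(e)$ be the part of the mass of $\eta_{s,f}$ carried by paths whose last edge is $e$. Then $\|\phi\|_2\le\|\eta_{s,f}\|_2$. The first inequality holds with
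\[
\Delta=\sum_e\phi(e)\big(\delta_{J(e)}-\E\delta_{J(e)}\big).
\]
The weights $\phi$ depend on the targets, so we decouple. Color each vertex independently red with probability $1/s$, and blue otherwise. Define $\phi'\le\phi$ and $\Delta'$ in the same way, using only the paths for which $X_0,\dots,X_{s-2}$ are blue and $X_{s-1}$ is red. On $\cC_s$ these vertices are distinct. Hence
\[
\Ec\Delta'=\kappa\Delta,\qquad\text{where }\kappa=\tfrac1s\big(1-\tfrac1s\big)^{s-1}\ge\tfrac1{\e s}.
\]
The vector $\phi'$ is determined by the colors and by the targets of the edges with blue tails, and it is supported on edges with red tails. Given these data, $\Delta'$ is a sum of independent centered vectors. So $Z=\|\Delta'\|_2/\|\phi'\|_2$, with $0/0=0$, has conditional mean at most $1$. Changing $J(e)$ changes $Z$ by at most $\sqrt2\,\phi'(e)/\|\phi'\|_2$. The bounded differences inequality gives $\E\,\Ec\,\e^Z\le\e^2$.

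By Jensen's and Markov's inequalities, $\Ec Z\le2d$ with probability at least $1-\e^{2-2d}$. In that case $\|\Delta\|_2\le2\e sd\|\phi\|_2\le d^3\|\eta_{s,f}\|_2$. There are at most $N(T+1)^2$ relevant triples $(x,s,f)$, and a union bound concludes.
\end{proof}

\begin{lemma}\label{lem:spread}
Fix $\delta\in(0,1)$ and let $\vartheta=d^{-(1-\delta)/2}$. For all $x$, all $f$ and all $s\le T$,
\[
\|\eta_{s,f}\|_2\le\vartheta^f+\frac{d^2}{\sqrt N},\qquad
\big\|\bP_x(X_s\in\cdot\,,\,F_s\ge f,\,\cC_s)\big\|_2\le2\Big(\vartheta^f+\frac{d^2}{\sqrt N}\Big).
\]
\end{lemma}
\begin{proof}
Every $\eta=\eta_{s,f}$ satisfies $\|\bar\eta\|_2\le d^3\|\eta\|_2+2/\sqrt m$. This is Lemma \ref{lem:decouple} for $s\ge1$, and is obvious for $s=0$. Put $\theta_r=\theta^r+3d^3/\sqrt n$. By \eqref{eq:iter} and \eqref{eq:RS}, for $r\ge1$,
\[
\max\big\{\|\eta R^r\|_2,\ \|\eta R^{r-1}S\|_2\big\}\le\theta_r\|\eta\|_2+6/\sqrt N .
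\]
Since $\theta/\vartheta\to0$ and $\vartheta^{-\ell}\le(nd)^{(1-\delta)/2}$, we have $\sum_{r=1}^T\theta_r\vartheta^{-(r\wedge\ell)}\le\frac12$. Decomposing at the previous jump time gives
\[
\eta_{s,f}\le\sum_{r=1}^s\eta_{s-r,\,f-(r\wedge\ell)}\,R^{r-1}S .
\]
The first bound is clear for $s=0$. By induction on $s$,
\[
\|\eta_{s,f}\|_2\le\tfrac12\big(\vartheta^f+d^2/\sqrt N\big)+6d/\sqrt N\le\vartheta^f+d^2/\sqrt N .
\]
The second measure is at most $\sum_{r=0}^s\eta_{s-r,f-(r\wedge\ell)}R^r$, which is bounded in the same way.
\end{proof}

\subsection{Trajectories with enough entropy}
\begin{proposition}\label{prop:uniform}
Fix $\eps\in(0,1)$ and let $t=O(L)$. There is a deterministic integer $f\in[(1+\eps)L,(1+2\eps)L]$ such that, for every regular $x$, the measure $\mu=\bP_x(X_t\in\cdot\,,\,F_t\ge f)$ satisfies $\mu\approx|\mu|u$.
\end{proposition}
\begin{proof}
Since $L\to\infty$, we can choose $f$ in this range with $\ber(F_t=f-1)=o(1)$. We may assume $t\ge f$. Define $\delta$ by $(1-\delta)(1+\eps)=1+\eps/2$, and put $f'=f-\ell-6$. Then
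\[
\vartheta^{f-6}\le N^{-1/2},\qquad\vartheta^{f'}\le d^4N^{-\eps/4}m^{-1/2}.
\]
By Lemmas \ref{lem:decouple} and \ref{lem:spread}, $\sqrt m\,\|\Delta_{s,g}\|_2$ is negligible, uniformly in $s$ and in $g\ge f'$.

Fix a large $M$, and let $\mathcal W$ be the set of integers $s\ge1$ with $t-6-M/\alpha<s\le t$. Let $\mathcal J$ be the event that a jump occurs at some $s\in\mathcal W$ with $s\le t-6$. Then
\begin{equation}\label{eq:window}
\bP_x(F_t\ge f,\ \mathcal J^c)\le\e^{-M}+o(1),\qquad\sum_{s\in\mathcal W}\bP_x(\xi_s=1,\ \cC_s)\le C_M ,
\end{equation}
where $C_M$ denotes constants depending on $M$. The first event is empty if $1\in\mathcal W$, and otherwise Lemma \ref{lem:word} applies. The second bound is trivial if $\alpha>1/4$. If $\alpha\le1/4$, Lemma \ref{lem:word} shows that from a regular vertex a jump occurs within $\lfloor1/(4\alpha)\rfloor$ steps with probability at most $1/2$. By the strong Markov property, each interval of that length contributes at most $1$ to the sum.

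\emph{Step 1: $\mu\approx\mu\Pi$.} For $0\le j\le6$, let
\[
\mu_j=\bP_x(X_{t-j}\in\cdot\,,\ F_{t-j}\ge f-j,\ \cC_{t-j},\ \mathcal J).
\]
Then $\mu_{j-1}\le\mu_j\tilde P$. Decomposing at the last jump gives $\bar\mu_j\le\sum_{s\in\mathcal W}\bar\eta_{s,f'}$. So $\|\bar\mu_j\|_2\le C_M/\sqrt m$, by Lemma \ref{lem:decouple} and \eqref{eq:window}. Lemma \ref{lem:spread} gives $\|\mu_6\|_2\le4d^2/\sqrt N$. Five applications of \eqref{eq:iter} then give $\|\mu_1\|_2\le C_M/\sqrt N$, and \eqref{eq:flat} yields $\mu_1\tilde P\approx\mu_1\tilde P\Pi$. Moreover,
\[
\|\mu_1\tilde P-\mu_0\|_1\le\bP_x(F_t=f-1)+\bP_x(\cC_t^c)=o(1),\qquad\|\mu-\mu_0\|_1\le\e^{-M}+o(1).
\]
Since $M$ is arbitrary, $\mu\approx\mu\Pi$.

\emph{Step 2: $\bar\mu\approx|\mu|\bar u$.} Put $g_s=f-((t-s)\wedge\ell)\ge f'$, and decompose at the last jump again. Up to an $\ell^1$-error $\e^{-M}+o(1)$,
\[
\bar\mu=\sum_{s\in\mathcal W}\sum_y\eta_{s,g_s}(y)\,\bP_y(\sigma_1>t-s)\,\delta_{c(y)} .
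\]
The events $\cC_s\cap\{X_s\text{ irregular}\}$ are disjoint. So the irregular $y$ carry total $\eta$-mass at most $\bP_x(\cC_T^c)=o(1)$. For regular $y$, Lemma \ref{lem:word} gives $\bP_y(\sigma_1>t-s)=(1-\alpha)^{t-s}+o(1)$. By \eqref{eq:window}, the last display is thus $\approx\sum_{s\in\mathcal W}(1-\alpha)^{t-s}\bar\eta_{s,g_s}$. By Lemma \ref{lem:decouple},
\[
\sum_{s\in\mathcal W}\big\|\bar\eta_{s,g_s}-|\eta_{s,g_s}|\bar u\big\|_1\le\frac{2C_M}{m-1}+2\sum_{s\in\mathcal W}\|\Delta_{s,g_s}\|_1=o(1).
\]
So $\bar\mu$ is within $\e^{-M}+o(1)$ of a constant vector, for every $M$.
\end{proof}

\subsection{The borderline trajectories}
\begin{lemma}\label{lem:border}
Let $a<\infty$, let $\rho$ be an integer, and let $t=O(\ell)$. Fix $\eps>0$. Let $\mathcal E$ be the event that there are exactly $\rho$ jumps up to time $t$, and that all $\rho+1$ pieces are longer than $(1+2\eps)\tent$. For every regular $x$,
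\[
\bP_x(X_t\in\cdot\,,\ \mathcal E)\approx\ber(\mathcal E)\,\widehat{K^\rho(c(x),\cdot)} .
\]
\end{lemma}
\begin{proof}
Let $y\in V_i$ and $(1+\eps)\tent\le s\le t$, and let $u_i$ be the uniform law on $V_i$. By \eqref{eq:local} and Lemma \ref{lem:word},
\begin{equation}\label{eq:piece}
\delta_yR^s\le\big((1-\alpha)^s+o(1)\big)u_i+v,
\end{equation}
where $v\ge0$ is supported on $V_i$ and $\|v\|_2\le C/\sqrt{nd}$. For irregular $y$ the left side is zero. All communities are typical, so $\sum_{z\in V_i\text{ regular}}(O_z/D_z)^2\le2k_i/d\le C\alpha n$. By Cauchy--Schwarz, $|vS|\le C\sqrt{\alpha/d}=o(\alpha)$.

Consider the probability that the walk from $y$ stays on regular vertices and makes its first jump at step $s+1$, through $e\in\cM_i$. By the above, it is at most $\alpha(1-\alpha)^s/k_i$ plus an error whose sum over $e$ and $s\le t$ is $o(\alpha t)=o(1)$. Use this for the first $\rho$ pieces, and \eqref{eq:piece} for the last one. We find that $\bP_x(X_t\in\cdot\,,\mathcal E,\cC_t)$ is at most the claimed measure plus an error of mass $o(1)$. The two masses agree up to $o(1)$, by Lemmas \ref{lem:avoid} and \ref{lem:word}.
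\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Many rare jumps: cutoff and trapping}
Let $a=0$ and $\rho=\infty$. By \eqref{eq:alphat}, $t_\star\sim\rho_n/\alpha$. The claims about $\pi$ are contained in Proposition \ref{prop:many}.

Fix $\eps\in(0,1)$, and put $r=\lfloor(1-\eps/2)\rho_n\rfloor$. Before time $\sigma_r$, the walk from $x$ stays in a fixed set of at most $2(4k)^r=o(m)$ communities. By Lemma \ref{lem:renewal}(c), uniformly in $x$ and $t$,
\begin{equation}\label{eq:lower}
\cD_x(t)\ge\bP_x\big(\sigma_1>t-(1-\eps)t_\star\big)-o(1).
\end{equation}
In particular, $\min_x\cD_x(\beta t_\star)\to1$ for $\beta<1$. Now apply \eqref{eq:lower} and Proposition \ref{prop:exit}(b) to a regular vertex of a community with $k_i=k_{\min}$. This gives the lower bound in
\begin{equation}\label{eq:sandwich}
\exp\Big(-\frac{(t-(1-\eps)t_\star)_+}{\ttrap}\Big)-o(1)\le\cD(t)\le\exp\Big(-\frac{(t-(1+\eps)t_\star)_+}{\ttrap}\Big)+o(1).
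\end{equation}
Outside the deep communities, the upper bound is Proposition \ref{prop:many}. From a deep community the first jump leads to a non-deep one. So the upper bound follows there from Proposition \ref{prop:exit}(a) and the strong Markov property. Both bounds are uniform in $t$.

It remains to show that $t_\star/\ttrap\sim\rho_nk_{\min}/k$ tends to $b$ in probability. If $k>2\log m$, then $b=\infty$, and w.h.p.\ $k_{\min}>k/1000$, which suffices. Otherwise put $\lambda_m=\log\log m\sim\log k$. For $j=O(\lambda_m)$ we have $\PP(k_1=j)\sim\e^{-k}k^j/j!$. So, for each fixed $y>0$,
\[
\log\big(m\,\PP(k_1\le y\lambda_m)\big)=(y-b_n+o(1))\,\lambda_m^2 .
\]
The $k_i$ are independent, so $k_{\min}/\lambda_m\to b$ in probability. Finally,
\[
\frac{\rho_nk_{\min}}k\sim\frac{\log m}{k}\cdot\frac{k_{\min}}{\lambda_m},
\]
where the first factor lies in $[\frac12,1]$, and tends to $1$ if $b<\infty$. Thus \eqref{eq:sandwich} proves (iv), and also (i) when $a=0$.

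\subsection{Two reductions}\label{suse:reduce}
In the remaining cases we compute the limit of $\tv{P^t(x,\cdot)-u}$, uniformly over regular $x$. This is enough, for the following reasons. By Lemma \ref{lem:avoid} and convexity, the distance at time $t$ from any vertex is at most $o(1)$ plus the largest distance at time $t-1$ from a regular vertex. So the maximum over all $x$ has the same limit. Next, every stationary law satisfies $\tv{\pi-u}\le\max_x\tv{P^t(x,\cdot)-u}$. On the final timescale of each case, the profile tends to $0$ as $\beta\to\infty$. Hence $\pi\approx u$, and $\pi$ is unique as before.

For the last sentence of the theorem, note that $\alpha\to0$ in cases (ii) and (iii). By \eqref{eq:sample},
\[
\PP(O_x>\eps D_x)\le\E\big[(2\alpha^\eps)^{D_x}\big]\le\e^{-(1-o(1))d}.
\]
If $\liminf d/\log N>1$, it follows that w.h.p.\ $\max_xO_x/D_x=o(1)$. Then, for \emph{every} $x$, the law $P^t(x,\cdot)$ is within $o(1)$ of an average of at most $4d$ laws $P^{t-1}(y,\cdot)$, with $y$ regular and $c(y)=c(x)$. Each approximation below is preserved by such an average. So it holds for every $x$.

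\subsection{Boundedly many communities}
Let $m$ be constant and $t\sim\beta\tent$. If $\beta<1$, the walk from any vertex is supported on at most $(4d)^t=o(N)$ points. If $\beta>1$, then \eqref{eq:local} and Lemmas \ref{lem:avoid} and \ref{lem:word} give, for regular $x$,
\begin{equation}\label{eq:fixedm}
P^t(x,\cdot)\approx\widehat{Q^t(c(x),\cdot)} .
\end{equation}
The distance of the right side from $u$ is $\frac{m-1}m(1-\frac{m\alpha}{m-1})^t$. This tends to $\Phi_m(a\beta)$ for every $a\in[0,\infty]$, where $\Phi_m(\infty)=0$. We obtain the second line of \eqref{eq:crit}, including the case $a=0$. We also obtain (i) for constant $m$, since then $a=\infty$ and $t_\star\sim\tent$.

By Lemma \ref{lem:norm}, $K(i,j)\to1/(m-1)$ for $i\ne j$. So, when $a=0$, Corollary \ref{cor:horizon} gives the second line of \eqref{eq:super}.

\subsection{Supercritical profile}
Let $a=0$, $\rho<\infty$ and $m\to\infty$. Every regular vertex is good, so Corollary \ref{cor:horizon} applies. Its terms with $r<\rho$ are supported on $o(m)$ communities, determined by the starting community. By Lemma \ref{lem:coarse}(a), each term with $r>\rho$ is asymptotically uniform. Thus \eqref{eq:form} holds with $q=\Pr(\pois(\beta)\le\rho)$ and $q'=\Pr(\pois(\beta)=\rho)$. Lemma \ref{lem:coarse}(b) completes the proof of (iii).

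\subsection{Cutoff for $a>0$}
Let $a>0$, $a\vee\rho=\infty$ and $m\to\infty$. Since $\log k\sim\log n$, we have $t_\star\sim L/(1-\e^{-a})$. Let $t\sim\beta t_\star$. Then
\[
t-F_t=\#\{\ell<s\le t:\ \xi_{s-\ell}=\dots=\xi_{s-1}=0\}.
\]
Under $\ber$, this has mean $(t-\ell)_+(1-\alpha)^\ell$ and variance at most $2t\ell$. If $a=\infty$, the mean is $o(t)$. Otherwise $\rho=\infty$, and $t\gg\ell$. In both cases $F_t/L\to\beta$ in $\ber$-probability. By Lemma \ref{lem:word}, the same holds under $\bP_x$ for regular $x$.

For $\beta>1$, Proposition \ref{prop:uniform} with small $\eps$ gives $P^t(x,\cdot)\approx u$. For $\beta<1$, Lemma \ref{lem:small} shows that $P^t(x,\cdot)$ gives mass $1-o(1)$ to a set of $o(N/d)$ vertices. By Lemma \ref{lem:avoid}, the walk from an arbitrary vertex is then concentrated on $o(N)$ vertices. This completes the proof of (i).

\subsection{Critical profile}
Let $0<a<\infty$, $\rho<\infty$, $m\to\infty$ and $t\sim\beta\tent$, with $\beta\ne1+\rho$. Under $\ber$, the jump times divided by $\tent$ converge to a Poisson process of rate $a$, and $F_t/\ell$ converges jointly to $\Lambda_\beta$.

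If all the Poisson intervals are shorter than $1$, then $\Lambda_\beta=\beta$. On the event that some but not all are shorter than $1$, the variable $\Lambda_\beta$ has no atoms. So, up to a null set, $\Lambda_\beta=1+\rho$ means that there are exactly $\rho$ points and that all intervals are longer than $1$.

Consider the events $\{F_t\le(1-\eps)L\}$, $\mathcal E$ and $\{F_t\ge f\}$ of Lemma \ref{lem:small}, Lemma \ref{lem:border} and Proposition \ref{prop:uniform}, with $\mathcal E=\emptyset$ if $\rho$ is not an integer. They are disjoint, since $F_t\sim L$ on $\mathcal E$. Let $n\to\infty$ and then $\eps\to0$. By Lemma \ref{lem:word}, their probabilities from a regular vertex converge to
\[
\Pr(\Lambda_\beta<1+\rho),\qquad\Pr(\Lambda_\beta=1+\rho),\qquad\Pr(\Lambda_\beta>1+\rho).
\]
Now let $\eps$ tend to zero slowly with $n$. The three results just quoted show that $P^t(x,\cdot)$ has the form \eqref{eq:form}, with
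\[
i=c(x),\qquad q=\Pr(\Lambda_\beta-1\le\rho),\qquad q'=\Pr(\Lambda_\beta-1=\rho).
\]
Here $\mu'$ is supported on $o(N/d)$ vertices, as required in Section \ref{suse:reduce}. Lemma \ref{lem:coarse}(b) gives (ii). This completes the proof of Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:cutoff}]
Suppose that the two conditions hold. By \eqref{eq:alphat}, every subsequence along which the parameters converge falls under (i). This gives cutoff at $t_\star$. Otherwise, some subsequence falls under (ii), (iii) or (iv). Its profile on the final timescale lies strictly between $0$ and $1$ for all large $\beta$, which excludes cutoff.
\end{proof}

\end{document}
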